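\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\scr}{\mathsf{score}}
\newcommand{\dir}{\mathsf{dir}}
\newcommand{\poll}{\mathsf{poll}}
\newcommand{\clm}{\mathsf{claim}}
\newcommand{\ans}{\mathsf{ans}}

\begin{document}

\title{The Optimal Error Resilience of Knowledge-Preserving Interactive Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An interactive coding scheme converts a two-party protocol into one that withstands adversarial errors. The scheme is \emph{knowledge-preserving} if no party, however it behaves, learns more from the new protocol than it could have learned from the old one. Chung, Pass, and Telang (FOCS 2013) showed that such a scheme can tolerate a constant fraction of errors only if the channel is computationally bounded and one-way functions exist. Under these conditions they achieved resilience $\frac1{12}$ to bit flips. The best known upper bound for non-adaptive schemes is $\frac16$.

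In this work, we close this gap. From any one-way function, and with no setup, we construct an efficient non-adaptive knowledge-preserving scheme that is resilient to a $\frac16-\epsilon$ fraction of bit flips. Against an efficient channel, zero-knowledge proofs and secure two-party computations can therefore be run under as much noise as is tolerable for general protocols with no privacy requirement.
\end{abstract}

\tableofcontents

\section{Introduction}

Schulman~\cite{Sch96} proved that any conversation between two parties can be protected against an adversary who corrupts a constant fraction of it. The largest tolerable fraction has since been a central parameter of interactive coding. For non-adaptive protocols over the binary channel, the resilience\footnote{Outside of formal statements, resilience $\alpha$ means resilience $\alpha-\epsilon$ for every $\epsilon>0$.} was raised to $\frac18$ by Braverman and Rao~\cite{BR11}, to $\frac5{39}$ by Efremenko, Kol, and Saxena~\cite{EKS20}, and to $\frac16$ by Gupta and Zhang~\cite{GZ22,GZ23}. The last value matches an upper bound of Efremenko, Gelles, and Haeupler~\cite{EGH16}.

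These schemes are unsafe for cryptographic protocols. A party either reveals its whole input, or replies to messages that may be corrupted and backtracks later. A dishonest partner can feign errors and collect replies along several branches of the protocol. In many zero-knowledge proofs, the replies to two different challenges already reveal the witness.

To address this, Chung, Pass, and Telang~\cite{CPT13} defined \emph{knowledge-preserving} interactive coding, in which any attack on the encoded protocol can be simulated by an attack on the original. They showed that constant resilience is then impossible against an unbounded channel (see also Gelles, Sahai, and Wadia~\cite{GSW15}), and that against a polynomial-time channel it requires one-way functions. Assuming one-way functions, they gave a scheme of resilience $\frac1{12}$. To our knowledge this constant has not been improved, which leaves a factor of two in a basic question: \emph{how much noise can be tolerated by a scheme that leaks nothing?}

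One might expect the answer to be less than $\frac16$. That bound is already forced by the task of exchanging one pair of messages, where the parties may wait until the last round to decide what they heard. A knowledge-preserving scheme has to make many decisions in sequence. None of them can be taken back, and the adversary may spend its whole budget on any one. We show that the answer is nevertheless $\frac16$.

\subsection{Our Results}

Let $n$ be the security parameter, and let $\kappa=n^{O(1)}$ bound the length of verification keys and signatures in a digital signature scheme.

\begin{theorem}\label{thm:intro}
Assume that one-way functions exist. For every $\epsilon>0$, there is a polynomial-time non-adaptive binary coding scheme that is perfectly knowledge-preserving and is resilient to a $\frac16-\epsilon$ fraction of bit flips by any polynomial-size channel. It encodes a protocol with $n_0$ messages of $\ell$ bits using $O_\epsilon((n_0+\kappa)(\ell+\kappa))$ bits.
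\end{theorem}

The parties share no keys or randomness in advance, and the channel sees all of the communication. The constant $\frac16$ is optimal even against efficient channels (Theorem~\ref{thm:upper}), and the assumption is necessary by~\cite{CPT13}. The scheme runs the original protocol once, as a black box and without rewinding. Properties such as soundness, zero knowledge, and input privacy therefore carry over.

\begin{remark}
The rate is constant when $n_0,\ell\ge\kappa$. By scaling down the security parameter of the signatures, we may take $\kappa=n^\gamma$ for any fixed $\gamma>0$. The rate for $n$-bit messages is then $\Omega(n^{-\gamma})$, as in~\cite{CPT13}. We have not tried to optimize the dependence on $\epsilon$, and we do not consider protocols with adaptive length or speaking order.
\end{remark}

\section{Technical Overview}

Let one unit of time consist of one block of bits in each direction, and let flipping an entire block cost $1$. In a protocol of duration $T$, resilience $\frac16$ corresponds to a budget of $T/3$.

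Suppose that Alice and Bob already know each other's verification keys $x$ and $y$. As in~\cite{MPSW10,CPT13}, they can sign each message, list decode what they receive, and keep the candidate with a valid signature. The adversary can then only delay them, at a cost of $\frac12$ per unit of time. The difficulty is in exchanging the keys, since a party must be sure of the other's key before it acts on a signed message.

A first attempt is for both parties to repeat their keys in a code of distance $\frac12$. Against a budget of $B$, they need time $2B$ to become sure, even if no errors occur. The adversary can then stall them for a further $2B$. This approach therefore stops at $B=T/4$, or resilience $\frac18$. To reach $\frac16$, we need the following guarantee:
\begin{quote}
If the adversary has spent $C$, both parties are sure of the keys by time $T/3+2C$.
\end{quote}
For $C=T/3$, this asks for an optimally resilient exchange. For $C=0$, it asks that every wrong explanation of a party's view cost a full block per unit of time, for both parties at once.

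\paragraph{Claims and denials.}
When Bob believes that Alice's key is $x'$, he sends a codeword $v_{x',y}\in\{\pm1\}^M$, which we call a \emph{claim}. If both parties have the right beliefs, they send the same codeword. If Alice receives a block with correlation $\xi>0$ to a claim that misstates her key, she must \emph{deny} it, by making her next block have correlation at most $-\xi$ with that claim. Confirming and denying with opposite signals is a classical device in coding with feedback~\cite{YI79}.

Now a false confirmation is expensive. To fake one, the adversary must flip Alice's entire block, or else hide the claim from her and forge her reply, which costs $\frac12+\frac12$. Let $\rho$ be the correlation between Bob's claim and what he receives, and let $c$ be the cost per unit of time. We show that $\rho\le c$ if his claim is wrong, and that $\rho\ge1-2c$ if both claims are right. So Bob can add up $\rho$ as \emph{evidence}, and commit to the key once the total is $T/3$.

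\paragraph{Finding the keys.}
It remains to ensure that whenever some party lacks the right key at time $t$, the adversary has spent $t/3$. A party may then start its evidence at $t/3$, and the guarantee above follows. For this we adapt the question-and-answer method of Gupta and Zhang~\cite{GZ22}. Each party walks on the tree of key prefixes, asking for directions with \emph{polls} whose answers are at distance $\frac23$. Beyond each leaf it walks along a ray that records its confidence. As in their analysis, our potential counts a party's progress together with a capped share of the other's.

\paragraph{The cost of denying.}
The main obstacle is that the adversary can inject false claims, which must be denied like real ones. Many of them can be injected at once, by the same bit flips that corrupt an answer. An error in one block then also consumes part of the next block, and the target $\frac16$ leaves no room for this loss. We use two tools.
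\begin{itemize}
\item A party decides what to deny by isotonic regression of the received block on the false claims that it hears. We show that corrupting an $\eta$ fraction of a block then diverts at most a $2\eta$ share of the reply, however many claims are injected.
\item Each message has a \emph{core}, a third of the coordinates that denials overwrite last. Different messages have independent cores. The receiver compares two candidates using the core of one of them, which keeps them well separated even when both are weakened by denials.
\end{itemize}

\section{Preliminaries}

\paragraph{Notation.}
Bits are written as $\pm1$. For real vectors of equal length, $\ip fg$ is the average of $f_ig_i$. Thus if $r$ and $a$ differ in an $\eta$ fraction of their bits and $|f|\le1$, then $|\ip rf-\ip af|\le2\eta$. We write $s^+=\max\{s,0\}$. We use Harris's inequality~\cite{Har60}: nondecreasing functions $f,g$ of independent signs satisfy $\E[fg]\ge\E[f]\,\E[g]$.

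\subsection{Error Correcting Codes}

We need list decodable codewords that look independent. The construction follows Naor and Naor~\cite{NN93}.

\begin{lemma}\label{lem:code}
Fix integers $b,J$ and reals $\zeta,\vartheta>0$. There is a polynomial-time map from \emph{names} $\alpha\in\{0,1\}^k$ to words $\tau_\alpha$ of length $O(k)$ over $\{0,1\}^b$ such that:
\begin{enumerate}
\item The symbols of any $J$ distinct names at a random coordinate are jointly within statistical distance $\zeta$ of uniform.
\item Given a $\pm1$ vector $f$, one can list in polynomial time all $\alpha$ with $|\ip f{\chi(\tau_\alpha)}|\ge\vartheta$ for some nontrivial character $\chi$ of $\{0,1\}^b$. There are $O(1)$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
For a small constant $\theta$, concatenate a Reed--Solomon code of rate $\theta$ with a constant-rate binary linear code of bias at most $\theta$~\cite{NN93}. The result is a constant-rate linear code of bias at most $2\theta$. A codeword with correlation $\vartheta$ to $\pm f$ has correlation $\vartheta/2$ on at least a $\vartheta/2$ fraction of the inner blocks. For small $\theta$, each inner block has at most $8/\vartheta^2$ such candidates, and Sudan's algorithm~\cite{Sud97} lists the $O(1)$ possible codewords.

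Identify the pairs $(\alpha,i)$, $i\in[b]$, with distinct nonzero elements $s$ of a field of size $2^{O(k)}$. The $i$'th bits of the symbols of $\tau_\alpha$ form the encoding of $(s,s^2,\dots,s^{2bJ})$. Any $bJ$ of these vectors are linearly independent, so every nontrivial parity of the bits of $J$ names has bias at most $2\theta$. For small $\theta$ this gives the first property. For the second, list decoding returns the power sums of at most $b$ field elements, and BCH decoding recovers the elements.
\end{proof}

\subsection{Knowledge-Preserving Interactive Coding}

Let $\pi_0$ be a polynomial-time protocol in which Alice and Bob alternately send $n_0$ messages of $\ell$ bits, starting with Alice. A \emph{coding scheme} is a pair of randomized polynomial-time algorithms, each with black-box access to its own party's program in $\pi_0$. Together they form a binary protocol $\pi$. The scheme is \emph{non-adaptive} if the length $|\pi|$ and the sender of every bit are fixed in advance. The following notions are from~\cite{CPT13}.

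\begin{definition}
A scheme is \emph{perfectly knowledge-preserving} if for every strategy of one party in $\pi$, its view against the honest other party can be sampled exactly, with polynomial overhead, by a strategy that interacts once with the honest party of $\pi_0$.

A scheme is \emph{resilient to an $\alpha$ fraction of bit flips} if for all inputs and every polynomial-size online channel that flips at most $\alpha|\pi|$ bits, both parties obtain the noiseless transcript of $\pi_0$ except with negligible probability. The channel sees all transmitted bits, but not the parties' coins.
\end{definition}

One-way functions, which we take to be secure against polynomial-size circuits, imply \emph{strongly unforgeable} signatures~\cite{Rom90}, \cite[Section 6.5.2]{Gol04}. This means that no efficient adversary with access to the signer can produce a valid message--signature pair that the signer did not produce. We take verification keys to be $\kappa$-bit strings and signatures to have length at most $\kappa$.

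\section{Knowledge-Preserving Protocol Resilient to $\frac16$ Bit Flips}

This section proves Theorem~\ref{thm:intro}. We first recall the matching upper bound, with its proof, to confirm that the attack is efficient.

\begin{theorem}[\cite{Ber64,EGH16}]\label{thm:upper}
For every efficient non-adaptive binary protocol $\pi$ for exchanging two-bit inputs, there are inputs and an efficient channel that flips at most $|\pi|/6+1$ bits and causes failure with probability at least $\frac13$.
\end{theorem}

\begin{proof}
Say Alice sends $A\le|\pi|/2$ bits. Run three copies of Alice on different inputs, all hearing Bob correctly, and count how often each disagrees with the bit delivered to Bob. Deliver the majority bit until the second largest count reaches $\lceil A/3\rceil$, and afterwards follow the copy with that count. A majority step raises at most one count, so the smallest count at the switch can grow to at most $A-2\lceil A/3\rceil$. Hence two counts end at most $\lceil A/3\rceil$, and Bob's output is wrong for one of those two copies. For some fixed copy this happens with probability at least $\frac13$. Let that copy be the real Alice. The channel simulates the other two and stops flipping if its budget runs out.
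\end{proof}

\subsection{Preliminaries and Definitions}

Fix a small $\epsilon$ with $R=1/\epsilon$ an integer. A \emph{round} is a block of $M$ bits from Alice followed by one from Bob. A \emph{window} is $R$ rounds, and an \emph{epoch} is $R$ windows. The protocol has $N=(n_0+\kappa)R^2$ epochs, and so $T=NR$ windows. We set $L=2\kappa+4$ and $K=\kappa R$. The letter $X$ denotes either party, and $Y$ denotes the other.

\begin{definition}[The tree]
The \emph{inner} vertices are the binary strings of length less than $\kappa$, arranged as a prefix tree. Its leaves are written $(k,0)$ for $k\in\{0,1\}^\kappa$, and each leaf starts a \emph{ray} $(k,0),(k,1),(k,2),\dots$. Edges have length $1$. The vertex $(k,i)$ is \emph{low} if $i\le1$, \emph{high} if $i\ge2L$, and \emph{middle} otherwise.

At an inner vertex $w$, directions $0$ and $1$ lead to the children and direction $2$ leads to the parent (at the root, it means staying put). We write $\dir_w(k)$ for the direction of the leaf $(k,0)$. To \emph{move by $s$} toward a vertex is to travel distance $s/(8R)$ toward it.
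\end{definition}

\begin{definition}[Messages]
A \emph{payload} for a pair of keys $(x',y')$ is either empty, with index $0$, or consists of an index $i\in[n_0]$, a string $\mu\in\{0,1\}^\ell$, and a signature on $(x',y',i,\mu)$. It is valid if the signature verifies under $x'$ for odd $i$ and under $y'$ for even $i$. There are three types of messages.
\begin{itemize}
\item A \emph{claim} is a triple $(x',y',z)$, where $z$ is a payload. It attributes $x'$ to Alice and $y'$ to Bob. It is \emph{false for $X$} if the key it attributes to $X$ is not $X$'s key.
\item A \emph{poll} lists a party, a key that it attributes to that party, an epoch number, an inner vertex, and two flag bits. These are followed by a signature on them under that key.
\item An \emph{answer} is a pair $(p,q)$ of a poll and a direction.
\end{itemize}
Claims and polls are called \emph{requests}. Polls and answers are never false. Signed strings are tagged with their type.
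\end{definition}

Give each request its own name, and let the three answers to a poll share one further name. Apply Lemma~\ref{lem:code} with $b=\lceil\log_2R\rceil$, $J=4R^2+5$, $\zeta=\epsilon^2/4$ and $\vartheta=\epsilon2^{-3b}$. Read the symbols as the midpoints of $2^b$ equal subintervals of $[-1,1]$.

For a request $m$, let $\tau_m\in[-1,1]^M$ be three copies of the word of its name. For an answer $(p,q)$, do the same, but negate copy number $q$. Thus $M=O_\epsilon(\ell+\kappa)$. The \emph{codeword} of $m$ is $v_m=\sgn(\tau_m)$, and its \emph{core} is the set of coordinates where $|\tau_m|>\frac23$. A party \emph{hears} $m$ in a block $r$ if $\ip r{v_m}\ge\epsilon$.

\begin{definition}[Profile]
Suppose $X$ receives the block $r$. Let $W$ be the set of claims false for $X$ that are heard in $r$. For $w\in\{\pm1\}^W$, let $G(w)$ be the average of $r$ over the coordinates where $(v_u)_{u\in W}=w$, or $0$ if there are none. The \emph{profile} $g$ of $r$ is the odd nondecreasing function on $\{\pm1\}^W$ nearest to $G$ in $\ell_2$. We also view $g$ as a vector of length $M$, by evaluating it on $(v_u)_{u\in W}$ at each coordinate.
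\end{definition}

Distinct claims have correlation at most $\epsilon^2/2$, so $|W|\le2R^2$ by Cauchy--Schwarz. The profile is therefore an isotonic regression~\cite{RWD88} in constant dimension.

From now on, $r$ denotes all the blocks that $X$ receives in a window, and correlations are averaged over its rounds. We write $\lambda_X$ for the average of $\E|g|$ over the profiles of these blocks, with $\E$ taken over uniform signs.

\begin{definition}[Templates and scores]
The codeword $v_m$ is a \emph{template based on $m$}. If $X$ is sending a claim $u$, then so is $\sgn(\tau_m-\delta v_u)$, where the \emph{offset} $\delta\in[0,1]$ may vary from round to round. In that case we also allow the \emph{bare} template $-\delta v_u$, which has no base.

For a template $\psi$ and a request $m'$, let $\psi\triangleright m'$ be the vector that equals $-v_{m'}$ on the core of $m'$ and $\psi$ elsewhere. Define
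\[
\scr(\psi)=\min\Big\{\ip r\psi-\tfrac12\lambda_X,\ \ \tfrac32\min_{m'}\ip r{\psi\triangleright m'}\Big\},
\]
where $m'$ ranges over all requests other than the base of $\psi$.
\end{definition}

\subsection{Formal Protocol}

\begin{framed}
\begin{center}\textbf{Protocol 1: Knowledge-Preserving Protocol Resilient to $\frac16-O(\epsilon)$ Bit Flips}\end{center}

Alice and Bob generate signing keys, with verification keys $x$ and $y$. Each party $X$ has a position in the tree, initially the root, and \emph{evidence} $V_X$, initially $0$. For each key $k$, it stores a payload for the pair formed by its own key and $k$. This is the valid payload of largest index that it has created or heard in a claim.

To send its current message $m$, party $X$ transmits the block
\[
\sgn(\tau_m-g),
\]
where $g$ is the profile of the last block it received (initially $0$) and ties are broken arbitrarily.

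\medskip\noindent\textbf{At the start of an epoch.}
If $X$ has committed to a key, that key is its \emph{guess}. Otherwise, $X$ fixes a vertex nearest to its position as its vertex for the epoch. If this is $(k,i)$, its guess is $k$.
\begin{itemize}
\item A party with a guess sends the claim formed by its own key, its guess, and the payload now stored for the guess. If Alice is \emph{resting}, she uses the empty payload instead.
\item A party at an inner vertex $w$ signs and sends a poll for this epoch and $w$. If the children of $w$ are leaves, the flags say for which of these two keys it stores a nonempty payload.
\end{itemize}

\noindent\textbf{During an epoch.}
Suppose $X$ has a guess and hears a correctly signed poll $p$ for this epoch that attributes the guess to $Y$. The first time this happens, $X$ switches to the answer $(p,\dir_w(k_X))$ for the rest of the epoch. Here $w$ is the vertex in $p$ and $k_X$ is $X$'s own key.

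\medskip\noindent\textbf{At the end of window $t$.}
If $X$ sent a claim $u$ throughout the window, let $\rho_X=\ip r{v_u}$, and otherwise let $\rho_X=0$. If $X$ polled, it sets $V_X\gets t/3$. Otherwise it sets $V_X\gets\max\{t/3,\,V_X+\rho_X^+\}$.

Next, unless it has committed or it changed its message during the window, $X$ moves toward a neighbor of its vertex as follows.
\begin{itemize}
\item \emph{If it sent a poll $p$ at $w$.} Each direction $q$ gets the value
\[
\min\Big\{\scr(v_{p,q}),\ \tfrac34\min_{q'\ne q}\ip r{v_{p,q}-v_{p,q'}}\Big\}.
\]
Also, each request $m$ that is not false for $X$ and attributes a key $k$ to $Y$ gives the direction $\dir_w(k)$ the value
\[
\min\Big\{\scr(v_m),\ -\tfrac32\max_q\ip r{v_{p,q}\triangleright m}\Big\}.
\]
If the largest of all these values is positive, $X$ moves by that amount in the corresponding direction.

\item \emph{If it answered a poll $p$.} It moves back (toward the root) by
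\[
\max\Big\{\tfrac12\lambda_X,\ \max_{m\ne p}\ip r{v_m}-\tfrac12\lambda_X\Big\}.
\]

\item \emph{If it sent a claim.} Let $D=(1-3\rho_X)/2$. If $D\le0$, it moves forward along the ray by $-D$. Otherwise it moves back, by $\min\{D,B^+\}$ from a low vertex, by $D$ from a middle vertex, and by $\min\{D,\frac12\}$ from a high vertex. Here
\[
B=\max_\psi\ \min\Big\{\tfrac12\big(\ip r\psi-\rho_X\big),\ \max\big\{\tfrac12\ip r\psi,\ \scr(\psi)\big\}\Big\}.
\]
The template $\psi$ is either bare or based on a request that attributes to $Y$ a key other than the guess. The term $\scr(\psi)$ is left out if the base is false for $X$.
\end{itemize}

\noindent\textbf{At the end of an epoch.}
\begin{enumerate}
\item Suppose Alice was already committed and answered a poll at the parent of $(x,0)$ that reported an empty payload for $x$. Then she rests for the next $K$ epochs.
\item If $X$ has a guess and $V_X\ge T/3$, it \emph{commits} to the guess permanently.
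\item Suppose $X$ has committed, the next message it is due to send in $\pi_0$ is number $i+1$, and the payload stored for its guess has index $i$. Then $X$ gives that payload's string to $\pi_0$ (nothing if $i=0$), and signs and stores the reply as payload $i+1$. A committed recipient of the last message likewise gives it to $\pi_0$, once.
\end{enumerate}
\end{framed}

\subsection{Analysis}

Theorem~\ref{thm:intro} follows from the next statement by rescaling $\epsilon$.

\begin{theorem}\label{thm:main}
Protocol 1 is perfectly knowledge-preserving, runs in polynomial time, and sends $O_\epsilon((n_0+\kappa)(\ell+\kappa))$ bits. For an absolute constant $\Gamma$, it is resilient to a $\frac16-\Gamma\epsilon$ fraction of bit flips.
\end{theorem}

The analysis allows an additive error of $O(\epsilon)$ in every score, so the following suffices for efficiency.

\begin{claim}\label{claim:efficient}
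The maxima and minima in Protocol 1 can be computed to within $O(\epsilon)$ in polynomial time.
\end{claim}

\begin{proof}
Offsets can be rounded to multiples of $2^{-b}$. Each test vector depends on at most three names: the base, the request $m'$, and the party's own claim. Let $\Lambda_0$ contain the name of the party's claim, or of the answers to its poll. To form $\Lambda_{i+1}$, add to $\Lambda_i$ the names listed by Lemma~\ref{lem:code} for each third of each received block, multiplied by each product of characters of at most two names in $\Lambda_i$. Then $\Lambda_3$ has constant size.

Suppose one name in a test vector is outside $\Lambda_{i+1}$ and the others are in $\Lambda_i$. By Fourier expansion, averaging the vector over the symbol of that name changes its correlation with $r$ by at most $\epsilon$. Averaging over $m'$ turns $\frac32\ip r{\psi\triangleright m'}$ into $\ip r\psi$, which does not affect $\scr(\psi)$. So we only need $m'\in\Lambda_1$ for bare templates, and $m'\in\Lambda_3$ for bases in $\Lambda_2$. Against $m'\in\Lambda_1$, a template with base outside $\Lambda_2$ behaves like the bare template with the same offset (the zero vector if there is no offset). Such a template does no better than that bare template and can be dropped.
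\end{proof}

A party is \emph{right} in an epoch if its guess is the other's key, and \emph{wrong} if it has any other guess. A polling party is neither. A party that has not committed is low, middle or high if its vertex is. Until the proof of Theorem~\ref{thm:main}, we assume that no party has heard a forged signature under $x$ or $y$, and that no party has yet committed to a wrong key.

For a window, let $\eta_X$ be the fraction of flipped bits among those that $X$ receives, and let $c=\eta_A+\eta_B$. Let $C_t$ be the sum of $c$ over the first $t$ windows. A window is \emph{steady} if neither party changes its message during it. At most $2N=O(\epsilon T)$ windows are not steady. A steady window is \emph{split} if both parties send right claims, but with different payloads.

The \emph{height} $h_X$ is the distance from $X$'s position to the leaf of $Y$'s key, counted positively on that leaf's ray and negatively elsewhere. We set $h_X=+\infty$ once $X$ commits. The \emph{drift} $d_X$ of an uncommitted party in a window is $8R$ times the change in $h_X$.

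Every move is by at most $2$, so a party stays within distance $\frac34$ of its vertex during an epoch. Consequently a move by $s$ has drift $s$ if it is toward the far end of the correct ray, and drift at least $-s$ in any case.

\begin{lemma}\label{lem:drift}
The following hold in every steady window, up to additive terms of $O(\epsilon)$.
\begin{enumerate}
\item[(a)] If the window is not split, neither party is committed or high, and every right party is low, then $d_A+d_B\ge1-3c$.
\item[(b)] If the window is not split, $Y$ is right, and $X$ is uncommitted and is not both wrong and high, then $d_X\ge1-3c$.
\item[(c)] If $X$ is wrong and not low, then $2d_X\ge1-3c$.
\item[(d)] If $X$ sends a wrong claim, then $\rho_X\le c$. If both parties send the same claim, then $\rho_X\ge1-2c$.
\item[(e)] If neither party is wrong and $X$ never hears $Y$'s message, then $c\ge\frac12$.
\end{enumerate}
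\end{lemma}

This lemma is proved by case analysis in Section~\ref{sec:cases}. We first derive the theorem from it.

\begin{lemma}\label{lem:par}
If some party is not right in window $t$, then $C_t\ge t/3-O(\epsilon T)$.
\end{lemma}

\begin{proof}
Up to window $t$, at most one party has committed. Define the potential
\[
\Psi=\min\{h_A+h_B,\ h_A+1,\ h_B+1,\ 2h_A+L,\ 2h_B+L\}.
\]
It starts at $-2\kappa$, it does not decrease at a commitment, and it is at most $1$ after the moves of window $t$. Since $\kappa R=O(\epsilon T)$, it suffices to show that $8R\Psi$ has increased by at least $t-3C_t-O(\epsilon T)$. Call a window \emph{good} if $8R\Psi$ increases in it by at least $1-3c-O(\epsilon)$. Any window falls short of this by at most $O(1)$.

\medskip\noindent\emph{Steady windows that are not split are good.}
The vertex $(k,i)$ has height $i$ if $k$ is the correct key, and height in $[-i-2\kappa,-i-2]$ otherwise. Inner vertices have height in $[-2\kappa,-1]$. In particular, $h_X\le1-L$ implies that $X$ is wrong and not low. It is enough to bound the increase of a term that attains the minimum at the end of the window.
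\begin{itemize}
\item If this term is $2h_X+L$, then $h_X\le1-L$, and Lemma~\ref{lem:drift}(c) applies.
\item If it is $h_X+1$, then $h_Y\ge1$ and $h_X\ge1-L$, and part (b) applies.
\item If it is $h_A+h_B$, then both heights are at most $1$, so every right party is low. Part (a) applies unless some $X$ is wrong and high. In that case $h_Y\le h_X+L\le1-L$, and we average part (c) over the two parties.
\end{itemize}

\noindent\emph{Split windows.}
These can occur only after Alice commits and creates the first payload $z_1$. Bob has not committed, so there is no other nonempty payload for $(x,y)$. Once Bob stores $z_1$, his polls in later epochs trigger no rest. Hence from that point on, split windows are confined to $K+1$ epochs, which lose $O(KR)=O(\epsilon T)$ in total.

Consider the earlier epochs, in which Alice is committed and Bob does not hear a claim containing $z_1$. Those in which she rests have no split windows. The others form at most $N/K+1$ runs of consecutive epochs. Within a run, compute $\Psi$ with $h_B$ replaced by
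\[
\hat h=\min\{h_B,-1\}+(h_B-2L-1)^+.
\]
This changes $\Psi$ by $O(\kappa)$. We check that, for the modified potential, every steady window of the run outside its last epoch is good.
\begin{itemize}
\item Suppose Bob is right. He does not hear Alice's claim, so part (e) gives $1-3c\le-\frac12$. The value $\hat h$ can change only if Bob is high, and then he moves back by at most $\frac12$.
\item Suppose Bob polls at the parent of $(x,0)$. Alice does not hear the poll, since the run would otherwise end. So $1-3c<0$ by part (e). The drift of $\hat h$ is at least $\min\{0,d_B\}$, which is at least $1-3c$ by part (b).
\item At any other vertex, $\hat h=h_B$ and the window is not split.
\end{itemize}
Each run therefore loses an additional $O(\kappa R)$. The total is $O(\kappa R(N/K+1))=O(\epsilon T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The length is $2MRT=O_\epsilon((n_0+\kappa)(\ell+\kappa))$, and Claim~\ref{claim:efficient} gives efficiency.

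Whatever it receives, an honest party runs $\pi_0$ forward only, and uses its input in no other way. A simulator can therefore run the honest party's side of Protocol 1 against a cheating strategy, and forward each call to the real party of $\pi_0$. The resulting view is identically distributed. This proves knowledge preservation.

For resilience, note that $C_T\le T/3-2\Gamma\epsilon T$. The whole execution is efficient, so a forgery is heard with negligible probability. Assume that none is.

\medskip\noindent\emph{Commitments are correct.}
Suppose the first wrong commitment is made by $X$ after window $t$. Let $t'\le t$ be the last window after which $V_X=t'/3$. A party must poll before it acquires a new guess, and polling resets its evidence. So in window $t'$, party $X$ either polls or has its final wrong guess, and it has that guess in all later windows. By Lemma~\ref{lem:par} and Lemma~\ref{lem:drift}(d),
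\[
T/3\le V_X\le t'/3+(C_t-C_{t'})+O(\epsilon T)\le C_t+O(\epsilon T).
\]
This is a contradiction for large $\Gamma$. Hence all commitments are correct, and every string given to $\pi_0$ is the other party's true next message.

\medskip\noindent\emph{The simulation finishes.}
Let $t_0$ be the last window in which some party is not right. After it, both parties send right claims. Call a later epoch \emph{exceptional} if Alice rests in it, or if some party stores a new payload for $(x,y)$ during it or at its end. There are at most $K+2n_0$ such epochs, and they contain $O(\epsilon T)$ windows.

In every other window after $t_0$, either the claims are equal, or the party with the older payload does not hear the newer one and $c\ge\frac12-O(\epsilon)$. In both cases $\rho_X^+\ge1-2c-O(\epsilon)$. After window $t_0$ we have $V_X\ge t_0/3$ and $C_{t_0}\ge t_0/3-O(\epsilon T)$. So after every window $t\ge t_0$, both parties satisfy
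\[
V_X+2C_t\ge t-O(\epsilon T).
\]
Let $t_1$ be the first end of an epoch after $t_0$ at which both have committed, or $T$ if there is none. Either $t_1-R\le t_0$, or some party had $V_X<T/3$ after window $t_1-R$. In both cases,
\[
t_1\le T/3+2C_{t_1}+O(\epsilon T).
\]

Now suppose $\pi_0$ is never completed. After $t_1$, if the parties hold the same payload in an epoch, one of them creates the next payload at its end, and the epoch is exceptional. So every window of a non-exceptional epoch after $t_1$ has $c\ge\frac12-O(\epsilon)$, and
\[
T-t_1\le2(C_T-C_{t_1})+O(\epsilon T).
\]
Adding the last two inequalities gives $C_T\ge T/3-O(\epsilon T)$, again a contradiction for large $\Gamma$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:drift}}\label{sec:cases}

Fix a steady window. We omit additive terms of $O(\epsilon)$, whose constants are absolute. This permits two simplifications.

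First, in each round, every vector below other than the received block is a function of the symbols of at most $J$ names. By Lemma~\ref{lem:code}, we may compute correlations between such vectors as if those symbols were independent and uniform in $[-1,1]$. We write $\E$ for this expectation, averaged over the window. Second, the profiles that a party uses in the window are those of the blocks it receives in the window, with at most one exception, which we may ignore.

Write $g_X$ for $X$'s profile and $W_X$ for the associated set of claims. Define
\[
\omega_X=\E\big(|g_X|-\tfrac23\big)^+,\qquad
\beta_X=\tfrac12-\tfrac32\omega_Y+3\omega_X,\qquad
\nu_X=\eta_X+\tfrac12\min\{\lambda_X,2\eta_X\}.
\]
We also write $e_X=d_X+3\eta_X$, so that part (a) of the lemma reads $e_A+e_B\ge1$.

Throughout, $m$ is $Y$'s message, $a=\sgn(\tau_m-g_Y)$ is what $Y$ sends, and $r$ is what $X$ receives. No party sends a claim false for itself, so $\tau_m$ is independent of $g_Y$. We show below that $|g_Y|\le1$. Averaging over $\tau_m$ alone then gives, for $|s|\le1$,
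\begin{equation}\label{eq:mod}
\begin{gathered}
\E[a\mid v_m]=(1-|g_Y|)v_m-g_Y,\qquad
\E[a\,\sgn(\tau_m-s)]=1-|g_Y-s|,\\
\E[a\,v_m\mathbf 1_{\mathrm{core}(m)}]=\tfrac13-\big(|g_Y|-\tfrac23\big)^+.
\end{gathered}
\end{equation}
In particular $\ip a{v_m}=1-\lambda_Y$. If $m=(p,q)$ and $q'\ne q$, then $\ip a{v_{p,q'}}=-(1-\lambda_Y)/3$. If $m'$ has a different name from $m$, then $a$ is nonincreasing in $v_{m'}$ and does not depend on $|\tau_{m'}|$, so $\ip a{v_{m'}}\le0$.

\begin{claim}[Profiles]\label{claim:profile}\leavevmode
\begin{enumerate}
\item If $u$ is false for $X$, then $\ip r{v_u}^+\le\E[g_Xv_u]\le\lambda_X$. If $u$ is $X$'s own claim, then $\ip r{v_u}\le1-\lambda_X$.
\item Suppose $m$ is not false for $X$. Then $\lambda_X\le2\eta_X$, and hence $\lambda_X\le\nu_X$. Moreover, let $|f|\le1$, and suppose that conditioned on the signs $(v_u)_{u\in W_X}$, the mean of $f$ is $0$ and the mean of $af$ is at least $\gamma$, for a function $\gamma\le\frac13$. Then
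\[
\ip rf\ge\E\gamma+2\omega_X-2\eta_X.
\]
\item If $m=u$ is false for $X$, then $\E|g_X-\delta v_u|\le\min\{\lambda_X,2\eta_X\}$ for some offset $\delta$.
\end{enumerate}
\end{claim}

\begin{proof}
It suffices to treat one round and then average. Write $g=g_X$, and take $\sgn(0)=0$. If $g+sF$ is odd and nondecreasing for small $s>0$, then optimality of $g$ gives $\ip rF\le\E[gF]$. This applies to $F=v_u$ for $u\in W_X$. It also applies to $-F$ whenever $F$ is an odd function of $(g,v_u)$ that is nonincreasing in $v_u$, because strict inequalities between values of $g$ survive a small perturbation. For such $F$,
\begin{equation}\label{eq:proj}
\ip rF\ge\E[gF],\quad\text{with equality if $F$ depends only on $g$.}
\end{equation}
These relations are exact when $\ip rF$ is replaced by $\E[GF]$, so taking $F=\sgn(g)\mathbf 1_{|g|>1}$ shows that $|g|\le1$. Taking $F=\sgn(g)$ gives $\lambda_X=\ip r{\sgn(g)}$.

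The first statement of part 1 follows from the choice $F=v_u$ if $u\in W_X$, and is trivial if $u$ is not heard. For $X$'s own claim, $\ip r{v_u}+\lambda_X\le\E|v_u+\sgn(g)|=1$.

If $m\notin W_X$, then \eqref{eq:mod} and Harris's inequality give
\begin{equation}\label{eq:harris}
\ip aF=-\E[g_YF]\le0
\end{equation}
for every odd nondecreasing function $F$ of the signs of $W_X$. With $F=\sgn(g)$, this yields $\lambda_X\le2\eta_X$.

For the rest of part 2, let $S$ be the event $|g|>\frac23$, and let $F=\sgn(g)\mathbf 1_S$. Write
\[
f=(f\mathbf 1_{\bar S}-F)+2F+(f\mathbf 1_S-F).
\]
The first term is bounded by $1$, so by \eqref{eq:harris} its correlation with $r$ is at least $\E\gamma-\frac13\Pr[S]-2\eta_X$. By \eqref{eq:proj}, the second contributes $2\omega_X+\frac43\Pr[S]$. The third contributes at least $-\E|f\mathbf 1_S-F|=-\Pr[S]$. These add up to the stated bound.

For part 3, the offset $\delta=0$ achieves $\lambda_X$, and we have seen that $\lambda_X\le2\eta_X$ if $u\notin W_X$. If $u\in W_X$, take $\delta=1-\E|g_Y|$ and $F=\sgn(g-\delta v_u)$. Fix $v_u$. By \eqref{eq:mod}, the mean of $a-\delta v_u$ given the other signs is $\E|g_Y|-2g_Y^+$ if $v_u=1$, and $2(-g_Y)^+-\E|g_Y|$ if $v_u=-1$. Both are nonincreasing, and both have mean zero because $g_Y$ is odd. Since $F$ is nondecreasing in the other signs, Harris's inequality gives $\ip aF\le\E[\delta v_uF]$. Together with \eqref{eq:proj},
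\[
\E|g-\delta v_u|=\E[gF]-\E[\delta v_uF]\le\ip rF-\ip aF\le2\eta_X.\qedhere
\]
\end{proof}

\begin{claim}[Templates]\label{claim:template}\leavevmode
\begin{enumerate}
\item If $m$ is not false for $X$ and $\psi$ is based on $m$, then $\scr(\psi)\ge\ip a\psi-3\eta_X$.
\item Suppose $X$ polls or sends a right claim. Let $\psi$ be bare, or have a base whose name is not that of $m$. Then $\ip r\psi\le2\eta_X$. If also $m$ is a request other than $X$'s claim, then
\[
\tfrac32\ip r{\psi\triangleright m}\le3\eta_X-\tfrac12+\tfrac32\omega_Y.
\]
This improves to $3\eta_X-\beta_X$ if neither $m$ nor the base of $\psi$ is false for $X$.
\end{enumerate}
\end{claim}

\begin{proof}
For a request $m'\ne m$, the core of $m'$ is independent of $a$, $\psi$ and $v_{m'}$. Hence
\[
\ip a{\psi\triangleright m'}=\tfrac23\ip a\psi-\tfrac13\ip a{v_{m'}}\ge\tfrac23\ip a\psi.
\]
Together with $\lambda_X\le2\eta_X$, this proves part 1.

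For part 2, let $m_0$ be the base and $u$ be $X$'s claim. Averaging $\psi$ over $|\tau_{m_0}|$ gives $(1-\delta)v_{m_0}-\delta v_u$. The first term is absent for a bare template, and the second is absent for a poller. Now $a$ is nonincreasing in $v_{m_0}$. Since $u$ is not false for $Y$, either $a$ is independent of $v_u$, or $m=u$ and $\ip a{v_u}\ge0$. So $\ip a\psi\le0$, which gives the first bound.

If $m\ne u$, the same argument shows that $a\psi$ has nonpositive mean off the core of $m$. By \eqref{eq:mod}, the vector $f=-(\psi\triangleright m)$ then has $\ip af\ge\frac13-\omega_Y$, which gives the second bound. If neither $m$ nor $m_0$ is false for $X$, all of this remains true after conditioning on the signs of $W_X$, and $f$ has conditional mean zero. We apply Claim~\ref{claim:profile}(2), with $\gamma$ the conditional mean of $\frac13-(|g_Y|-\frac23)^+$.
\end{proof}

Each party is in one of the states $\poll$, $\clm^+$, $\clm^-$, $\ans^+$, $\ans^-$, according to the type of its message and whether it is right or wrong. Note that $m$ is false for $X$ exactly when $Y$ is in $\clm^-$. Since there are no forgeries, a party in $\ans^+$ is answering the poll that the other is currently sending. The next three claims bound the drift of an uncommitted party $X$.

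\begin{claim}\label{claim:plus}
Suppose $X$ is in $\poll$, or is low and in $\clm^+$.
\begin{enumerate}
\item We always have $e_X\ge\nu_X$.
\item If $Y$ is in $\poll$ or $\clm^+$, and not both are in $\clm^+$, then $e_X\ge\min\{1-\lambda_Y,\beta_X\}$.
\item If $Y$ is in $\clm^-$, then $e_X\ge\min\{2\eta_X,\frac12-\frac32\omega_Y\}$.
\item If $Y$ is in $\ans^+$, then $e_X\ge1-\lambda_Y$.
\item If both send the same claim, then $d_X\ge0$ or $e_X\ge(1+\lambda_X-\lambda_Y)/2$.
\end{enumerate}
\end{claim}

\begin{proof}
If $X$ does not move in a wrong direction, then $e_X\ge3\eta_X$. A move in a wrong direction is by at most $\scr(\psi)$ or $\frac12\ip r\psi$, for some template $\psi$. Either $\psi$ is as in Claim~\ref{claim:template}(2), or it is a different answer to the poll that $Y$ is answering. In both cases $\ip r\psi\le2\eta_X$. So the move is by at most $\max\{2\eta_X-\frac12\lambda_X,\ \eta_X\}$, which proves part 1. Part 3 follows in the same way from the second bound of Claim~\ref{claim:template}(2).

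For part 2, first let $X$ poll. By Claim~\ref{claim:template}, the request $m$ gives the correct direction a value of at least $\min\{1-\lambda_Y,\beta_X\}-3\eta_X$, and every value of a wrong direction is at most $3\eta_X-\beta_X$. The bound holds whichever value is largest. If instead $X$ is in $\clm^+$, the same claim gives $e_X\ge\min\{2\eta_X,\beta_X\}$. Here $X$ does not hear $Y$'s poll, since it would otherwise answer. So $2\eta_X\ge1-\lambda_Y$.

For part 4, let $m=(p,q)$ and $s=1-\lambda_Y-3\eta_X$. Claim~\ref{claim:template}(1) gives $\scr(v_m)\ge s$, and \eqref{eq:mod} gives $\frac34\ip r{v_m-v_{p,q'}}\ge s$ for $q'\ne q$. So the correct answer has value at least $s$. The same two bounds show that every other answer and every request has value at most $-s$. Hence $d_X\ge s$.

For part 5, we have $\rho_X\ge1-\lambda_Y-2\eta_X$, so $B\le2\eta_X-(1-\lambda_Y)/2$. If $X$ moves back, then $e_X\ge\eta_X+(1-\lambda_Y)/2$, and $\eta_X\ge\lambda_X/2$.
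\end{proof}

\begin{claim}\label{claim:ans}
If $X$ is in $\ans^+$, then $e_X\ge\lambda_X$. If $X$ is in $\ans^-$, then $d_X\ge\lambda_X/2$. If $X$ is in $\ans^-$ and $Y$ is not in $\clm^-$, then also $e_X\ge1-\lambda_Y\ge1-2\eta_Y$.
\end{claim}

\begin{proof}
In $\ans^+$, every message other than the poll has correlation at most $2\eta_X$ with $r$, and $\lambda_X\le2\eta_X$. So $X$ moves back by at most $2\eta_X-\lambda_X/2$. In $\ans^-$, moving back is correct. Moreover $m$ is not the poll being answered, since that poll carries a wrong key. If $m$ is not false for $X$, it follows that $d_X\ge(1-\lambda_Y-2\eta_X)-\eta_X$.
\end{proof}

\begin{claim}\label{claim:minus}
Suppose $X$ is in $\clm^-$ with claim $u$, and let $\xi=\E[g_Yv_u]$. Then $0\le\xi\le\lambda_Y$, and
\[
\rho_X\le2\eta_X-\xi,\qquad\rho_X\le c,\qquad B^+\ge-\rho_X/2.
\]
If $X$ is not high, then $d_X\ge\min\{D,B^+\}$. Furthermore:
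\begin{enumerate}
\item If $Y$ is not in $\clm^-$, then $\xi\ge1-2c$ and $D+3\eta_X\ge\max\{1-2\eta_Y,\ \frac12+3\omega_X\}$.
\item If $Y$ is in $\poll$ or $\clm^+$, then $B+3\eta_X\ge1-\nu_Y$.
\item If $Y$ is in $\clm^-$, then $\min\{D,B\}\ge\frac12-c-\eta_X$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\sigma=1-\lambda_X$. Claim~\ref{claim:profile}(1), applied to $Y$, gives $(\sigma-2\eta_Y)^+\le\xi\le\lambda_Y$. Since $\ip a{v_u}=-\xi$, we get
\[
\rho_X\le2\eta_X-\xi\le2c-\sigma.
\]
Applied to $X$, the same claim gives $\rho_X\le\sigma$. Averaging the two bounds shows $\rho_X\le c$. The bare template $-v_u$ shows that $B\ge-\rho_X/2$ whenever $\rho_X<0$. The bound on $d_X$ is immediate from the protocol, as moving back is correct.

In part 1 we have $\sigma\ge1-2\eta_X$, so $\xi\ge1-2c$. Also $3\rho_X\le2(2c-\sigma)+\sigma$, so
\[
D\ge\tfrac12-2c+\tfrac12\sigma\ge1-2\eta_Y-3\eta_X.
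\]
Claim~\ref{claim:profile}(2) with $f=-v_u$ and $\gamma=0$ gives $-\rho_X\ge2\omega_X-2\eta_X$, which is the other bound on $D$.

In parts 2 and 3, let $\phi=\min\{\lambda_Y,2\eta_Y\}$. By Claim~\ref{claim:profile}(3) for $Y$ and \eqref{eq:mod}, some template $\psi$ based on $m$ has $\ip a\psi\ge1-\phi$. This template is allowed in the definition of $B$, because $m$ attributes to $Y$ its true key.

In part 2, we get $\scr(\psi)\ge1-\phi-3\eta_X$, and $\phi\le\nu_Y$. Using $\xi\ge1-2c$, we also get
\[
\tfrac12(\ip r\psi-\rho_X)\ge\tfrac12(1-\phi+\xi-4\eta_X)\ge1-\nu_Y-3\eta_X.
\]

In part 3, we have $\ip r\psi\ge1-2c$ and $\rho_X\le2\eta_X$. So both $\frac12\ip r\psi$ and $\frac12(\ip r\psi-\rho_X)$ are at least $\frac12-c-\eta_X$. The same holds for $D=\frac12-\rho_X-\frac12\rho_X$.
\end{proof}

We now prove the five parts of Lemma~\ref{lem:drift}.

\paragraph{Proof of (a).}
Up to symmetry, the following cases cover all pairs of states.

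\medskip\noindent\emph{Case 1: $X$ is in $\poll$, and $Y$ is in $\poll$ or $\clm^+$.}
By Claim~\ref{claim:plus}(1), $e_X\ge\lambda_X$ and $e_Y\ge\lambda_Y$. So we are done if $e_X\ge1-\lambda_Y$ or $e_Y\ge1-\lambda_X$. Otherwise, Claim~\ref{claim:plus}(2) gives $e_X+e_Y\ge\beta_X+\beta_Y\ge1$.

\medskip\noindent\emph{Case 2: both are in $\clm^+$.}
The claims are equal, so $\rho_X\ge1-\lambda_Y-2\eta_X\ge1-2c$. Thus $d_X\ge-D\ge1-3c$, and likewise for $Y$. We are done if either drift is nonnegative. Otherwise, add the two bounds from Claim~\ref{claim:plus}(5).

\medskip\noindent\emph{Case 3: $X$ is in $\poll$ and $Y$ is in $\ans^+$.}
We have $e_X\ge1-\lambda_Y$ by Claim~\ref{claim:plus}(4), and $e_Y\ge\lambda_Y$ by Claim~\ref{claim:ans}.

\medskip\noindent\emph{Case 4: $X$ is in $\ans^-$, and $Y$ is in $\poll$, $\clm^+$ or $\ans^-$.}
Claim~\ref{claim:ans} gives $e_X\ge1-\lambda_Y$. Also $e_Y\ge\nu_Y\ge\lambda_Y$, either by Claim~\ref{claim:plus}(1) or because $d_Y\ge0$.

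\medskip\noindent\emph{Case 5: $X$ is in $\clm^-$, and $Y$ is in $\poll$ or $\clm^+$.}
If $d_X\ge B$, then $e_X\ge1-\nu_Y$ by Claim~\ref{claim:minus}(2), and $e_Y\ge\nu_Y$. Otherwise $d_X\ge D$, and Claims~\ref{claim:minus}(1) and~\ref{claim:plus}(3) give
\[
e_X+e_Y\ge\max\{1-2\eta_Y,\ \tfrac12+3\omega_X\}+\min\{2\eta_Y,\ \tfrac12-\tfrac32\omega_X\}\ge1.
\]

\noindent\emph{Case 6: $X$ is in $\clm^-$ and $Y$ is in $\ans^-$.}
Here $d_Y\ge\lambda_Y/2\ge\xi/2\ge0$. If $d_X\ge D$, then $d_X\ge1-3c$ by Claim~\ref{claim:minus}(1). Otherwise $d_X\ge B^+\ge\xi/2-\eta_X$, and so
\[
d_X+d_Y\ge\xi-\eta_X\ge1-3c.
\]

\noindent\emph{Case 7: both are in $\clm^-$.}
Claim~\ref{claim:minus}(3) gives $d_X+d_Y\ge1-2c-\eta_X-\eta_Y=1-3c$.

\paragraph{Proof of (b).}
We need $e_X\ge1-3\eta_Y$. Suppose first that $X$ polls. If $Y$ answers, this follows from Claim~\ref{claim:plus}(4) and $\lambda_Y\le2\eta_Y$. If not, then $Y$ does not hear the poll, so $2\eta_Y\ge1-\lambda_X$, while $e_X\ge\lambda_X$ by Claim~\ref{claim:plus}(1).

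If $X$ does not poll, then $Y$ is in $\clm^+$. For $X$ in $\clm^+$, the bound $d_X\ge-D\ge1-3c$ from Case 2 holds at every vertex of the ray. For $X$ in $\ans^-$, we use Claim~\ref{claim:ans}. For $X$ in $\clm^-$, we use parts 1 and 2 of Claim~\ref{claim:minus} and $\nu_Y\le2\eta_Y$.

\paragraph{Proof of (c).}
If $X$ is in $\clm^-$, then $2d_X\ge\min\{1-3\rho_X,1\}\ge1-3c$, since $\rho_X\le c$. Now let $X$ be in $\ans^-$. If $Y$ is not in $\clm^-$, Claim~\ref{claim:ans} gives $d_X\ge\max\{0,1-3c\}$. If $Y$ is in $\clm^-$, then Claim~\ref{claim:minus}(1), with the roles exchanged, gives $2d_X\ge\lambda_X\ge1-2c$.

\paragraph{Proof of (d) and (e).}
The first statement of (d) is part of Claim~\ref{claim:minus}. If neither party is wrong, then
\[
\ip r{v_m}\ge1-\lambda_Y-2\eta_X\ge1-2c.
\]
When $m$ is also $X$'s claim, the left side is $\rho_X$, which gives the second statement of (d). When $m$ is never heard, the left side is less than $\epsilon$, which gives (e). \qed

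\end{document}
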